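\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
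\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Unstable Fano manifolds with moduli]{Slope Unstable Fano Manifolds of Picard Number One with Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tangent bundle of a Fano manifold of Picard number one was long expected to be slope stable. The known counterexamples, due to Kanemitsu, are horospherical: they are rigid and their automorphism groups are not reductive. We show that instability requires neither feature. For every $i\geq 8$ we construct a deformation class of Fano manifolds of Picard number one, index $i$ and dimension $i(i-1)/2$ in which no member has a semistable tangent bundle. The number of moduli grows exponentially with $i$, and the connected automorphism group of a general member is $\SL_2$. The maximal destabilizing sheaf of a general member is a foliation of rank three, which one blowup turns into a fibration in quadric threefolds. For $i=7$ the construction gives a $274$-dimensional family of Fano $21$-folds whose tangent bundles are semistable but not stable.
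\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are complex.

Let $X$ be a Fano manifold of Picard number one and let $H$ be the ample generator of $\Pic X$. The index of $X$ is the integer $i$ with $-K_X\sim iH$. For a nonzero torsion-free sheaf $\cG$ with $\det\cG=\cO_X(kH)$, put
$$\deg\cG:=k,\qquad \mu(\cG):=\frac{\deg\cG}{\rank\cG}.$$
Up to a positive constant, $\mu$ is the $(-K_X)$-slope. The sheaf $\cG$ is stable (resp.\ semistable) if every nonzero subsheaf of smaller rank has slope $<\mu(\cG)$ (resp.\ $\leq\mu(\cG)$). Our subject is the following conjecture, which is attributed to Iskovskikh.

\begin{conjecture}[see {\cite[Conjecture 0.1]{Kan21}}]\label{conj}
The tangent bundle of a Fano manifold of Picard number one is stable, or at least semistable.
\end{conjecture}

It is the Picard number one case of Peternell's conjecture that instability is always caused by an extremal contraction \cite[Conjecture 3.21]{Pet01}. Stability is known in index one \cite{Rei78}, for complete intersections \cite{PW95}, and in dimension at most five \cite{PW95,Hwa98}. Kanemitsu \cite{Kan21} disproved the conjecture by examining the two-orbit varieties classified by Pasquier \cite{Pas09}. He found that semistability fails for the horospherical manifolds of type $(B_n,\omega_{n-1},\omega_n)$, $n\geq4$, and of type $(F_4,\omega_2,\omega_3)$. In each of these cases one blowup turns the maximal destabilizing sheaf into the relative tangent sheaf of a projective bundle. This led Chen and Lai \cite{CL26} to propose describing unstable Fano varieties through the birational geometry of their maximal destabilizing foliations, which they carried out for weak del Pezzo surfaces.

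To our knowledge, no other counterexample to Conjecture \ref{conj} has appeared. Kanemitsu's manifolds are very special. Their automorphism groups are non-reductive and have a dense orbit \cite{Pas09}, and they have no nontrivial small deformations \cite{PP10}. Since stability is an open condition, most of the conjecture could still have been true.

\begin{problem}\label{prob}
Does Conjecture \ref{conj} hold for the general member of a deformation class with moduli? Does it hold when the automorphism group is reductive?
\end{problem}

We answer both questions in the negative, using the following varieties.

Let $V$ be a nondegenerate quadratic space of dimension $2n+1$, and let $S$ be the spin representation of $\Spin(V)$. Let $B=\OG(n-1,V)$ be the variety of isotropic subspaces $A\subset V$ of dimension $n-1$, with Pl\"ucker line bundle $L$. The spinor bundle on $B$ is a rank two subbundle $\cS\subset S\otimes\cO_B$ with $\det\cS=L^{-1}$; see Subsection \ref{subsec:OG}.

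\begin{definition}\label{def:X}
For a two-dimensional subspace $\Pi\subset S\oplus\bC^2$, let $s:\Pi\to S$ and $e:\Pi\to\bC^2$ be the projections. Put
$$Y:=\{\Pi\in\Gr(2,S\oplus\bC^2)\mid s(\Pi)\subseteq\cS_A\text{ for some }A\in B\},$$
with its reduced structure. Let $c\in H^0(B,L)$ be a nonzero section with smooth zero divisor. It is induced by a skew form on $S$, whose pullback by $s$ is a linear form $c(s)$ on $\wedge^2\Pi$. We define $X_c$ to be the hyperplane section
$$X_c:=\{\Pi\in Y\mid \det e=c(s)\}.$$
\end{definition}

\begin{example}\label{eg:n=2}
For $n=2$, the space $S$ is symplectic of dimension four and the $\cS_A$ are its Lagrangian planes. Thus $Y$ is a singular hyperplane section of $\Gr(2,6)$, and $X_c$ is a linear section of $\Gr(2,6)$ of codimension two.
\end{example}

\begin{example}\label{eg:Kan}
If $\bC^2$ is replaced by $\bC$ in the definition of $Y$, one obtains the horospherical manifold of type $(B_n,\omega_{n-1},\omega_n)$; see \cite{Pas09,GPPS22} for its geometry. With $\bC^2$, the variety $Y$ is smooth outside one point, and $X_c$ misses that point.
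\end{example}

\begin{theorem}\label{thm:main}
For $n\geq3$, the variety $X=X_c$ is a Fano manifold of Picard number one, dimension $(n+1)(n+2)/2$ and index $n+2$. It contains a submanifold $Z\cong\OG(n,V)\times\bP^1$ such that $\Bl_ZX$ has an extremal contraction onto $B$ whose fibers are quadric threefolds. The induced foliation $\cF\subset T_X$ has rank three and degree one, and both $\cF$ and $T_X/\cF$ are stable. Moreover:
\begin{enumerate}[$(1)$]
\item if $n\geq6$, then $T_X$ is not semistable, and $0\subset\cF\subset T_X$ is its Harder--Narasimhan filtration;
\item if $n=5$, then $T_X$ is semistable but not stable.
\end{enumerate}
\end{theorem}

The instability cannot be deformed away.

\begin{theorem}\label{thm:def}
Let $n\geq5$. Every small deformation of $X_c$ is isomorphic to some $X_{c'}$. For general $c$,
$$\Aut^0(X_c)\cong\SL_2\qquad\text{and}\qquad h^1(X_c,T_{X_c})=\binom{2n+1}{n-1}-n(2n+1)-1.$$
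\end{theorem}

The first cases are as follows.
\[
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & dimension & index & $\mu(\cF)$ & $\mu(T_X)$ & moduli\\ \hline
5 & 21 & 7 & $1/3$ & $1/3$ & 274\\ \hline
6 & 28 & 8 & $1/3$ & $2/7$ & 1208\\ \hline
7 & 36 & 9 & $1/3$ & $1/4$ & 4899\\ \hline
\end{tabular}
\]

By a deformation class we mean a connected component of the moduli stack of Fano manifolds. The two theorems together settle Problem \ref{prob}.

\begin{corollary}\label{cor:class}
For every $i\geq8$ (resp.\ for $i=7$) there is a deformation class of Fano manifolds of Picard number one, index $i$ and dimension $i(i-1)/2$ in which no member has a semistable (resp.\ stable) tangent bundle. The general member is not rigid and has a semisimple connected automorphism group. No member is horospherical.
\end{corollary}

Kanemitsu's manifolds fail to be K\"ahler--Einstein already by Matsushima's criterion. There are also K-unstable Fano manifolds of Picard number one with semisimple automorphism group, namely Pasquier's two non-horospherical varieties \cite{Del22}, but their tangent bundles are stable \cite{Kan21}. In our examples the two classical obstructions vanish, and yet even the Hermitian--Einstein equation has no solution.

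\begin{corollary}\label{cor:HE}
For $n\geq5$ and general $c$, the group $\Aut(X_c)$ is reductive and the Futaki invariant of $X_c$ vanishes, but $T_{X_c}$ has no Hermitian--Einstein metric with respect to any K\"ahler form.
\end{corollary}

\subsubsection*{Notations} Grassmannians and projective bundles parametrize subspaces. We fix $\wedge^2\bC^2=\bC$, and we omit pullbacks of line bundles when no confusion can arise. A sheaf is called acyclic if all its cohomology groups vanish, including $H^0$.

\subsection{Sketch of the proof of Theorems \ref{thm:main} and \ref{thm:def}}
The part of $Y$ where $s$ has rank two is the vector bundle $\Hom(\cS,\bC^2)$ over $B$. Its complement has codimension $n$, so the fibers define a foliation of rank four and degree two on $Y$. The spinor planes through a given pure spinor fill out a linear space, and this makes $Y$ smooth except at the single point where $s=0$. One hyperplane section removes this point, and it lowers the rank and the degree of the foliation by one each. The resulting slope is $1/3$ for every $n$, whereas $\mu(T_X)=2/(n+1)$ tends to zero.

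The general leaves are orbits of $\SL_2$, and the stability of $\cF$ follows from the irreducibility of $\fsl_2$. Since $\cF$ has positive slope, a destabilizing subsheaf of $T_X/\cF$ would descend to $B$, whose tangent bundle is stable. Finally, $X$ and $\Bl_ZX$ have the same deformations. The blowup is a divisor in a homogeneous $\bP^4$-bundle over $B$, so they can be computed by Bott's theorem.

The idea of destabilizing $T_X$ by a rational map to $B$ is Kanemitsu's. The new step is to pass through the singular variety $Y$, whose foliation has enough degree to survive a hyperplane section.

\subsection{Further discussion}
Theorem \ref{thm:main} agrees with the birational picture proposed in \cite[Problem 1.2]{CL26}. It also shows that, already in Picard number one, the contraction that appears need not be a projective bundle and can have singular fibers.

If $\bC^2$ is replaced by $\bC^j$, the locus $s=0$ becomes $\Gr(2,j)$. Avoiding it takes $2j-3$ hyperplanes, which lowers the degree of the foliation to $3-j$. So the method gives nothing for $j\geq3$. We have not been able to remove the last three vector fields, and we leave the following question open.

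\begin{problem}
Is the tangent bundle of a Fano manifold of Picard number one with finite automorphism group always stable?
\end{problem}

\subsubsection*{Structure of the paper} Section \ref{sec:pre} collects what we need about slopes, foliations and orthogonal Grassmannians. Section \ref{sec:geom} establishes the geometry of $X_c$ and of its blowup. Theorem \ref{thm:main} is proved in Section \ref{sec:stab}. Theorem \ref{thm:def} and the corollaries are proved in Section \ref{sec:def}.

\section{Preliminaries}\label{sec:pre}
\subsection{Slopes and foliations}
We use the following known results.

\begin{theorem}\label{thm:known}
Let $X$ be a Fano manifold of Picard number one.
\begin{enumerate}[$(1)$]
\item The tensor product of two semistable sheaves on $X$ is semistable modulo torsion \cite[Theorem 3.1.4]{HL10}.
\item The bundle $T_X$ is indecomposable \cite[Proposition 3.1]{CP02}.
\item A Hermitian--Einstein bundle on $X$ is a direct sum of stable bundles of the same slope \cite{Kob87}.
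\end{enumerate}
\end{theorem}

By (2) and (3), $T_X$ is stable whenever it has a Hermitian--Einstein metric. This applies when $X$ is homogeneous, since $X$ is then K\"ahler--Einstein.

A \emph{foliation} is a saturated subsheaf $\cF\subseteq T_X$ that is closed under the Lie bracket. Its normal sheaf $\cN=T_X/\cF$ carries the \emph{Bott connection} along $\cF$, given by $\nabla_v\overline w=\overline{[v,w]}$. The proof of the next lemma is a variant of the slope argument of Miyaoka and Shepherd-Barron \cite{SB92}. A related comparison of slopes along positive foliations appears in \cite[Theorem 1.7]{XZ26}.

\begin{lemma}\label{lem:descent}
Let $X$ and $B$ be Fano manifolds of Picard number one, with ample generators $H$ and $L$. Let $X'\subseteq X$ be an open set whose complement has codimension at least two. Let $\pi:X'\to B$ be a smooth surjective morphism with irreducible fibers such that $\pi^*L\cong H|_{X'}$, and let $\cF\subset T_X$ be the induced foliation. If $\cF$ is semistable of positive slope and $T_B$ is stable, then $\cN=T_X/\cF$ is stable.
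\end{lemma}
\begin{proof}
We have $\cN|_{X'}=\pi^*T_B$, so $\mu(\cN)=\mu(T_B)$. Assume that $\cN$ is not stable. Then there is a saturated subsheaf $0\neq\cG\subsetneq\cN$ with $\mu(\cG)=\mu_{\max}(\cN)$. It is semistable, and $\mu_{\max}(\cN/\cG)\leq\mu(\cG)$.

The Bott connection induces an $\cO_X$-linear map $\cF\otimes\cG\to\cN/\cG$. By Theorem \ref{thm:known}(1), the source is semistable modulo torsion, of slope $\mu(\cF)+\mu(\cG)>\mu(\cG)$. Hence this map is zero, and $\nabla$ preserves $\cG$.

Sections of $\pi^*T_B$ pulled back from $B$ are flat for $\nabla$. Therefore the rational map from $X'$ to the Grassmann bundle of $T_B$ defined by $\cG$ has zero derivative along the fibers of $\pi$. These fibers are irreducible, so the map factors through a rational section over $B$. Let $\cG'\subsetneq T_B$ be the corresponding saturated subsheaf. As $\pi$ is flat, $\pi^*\cG'$ is saturated in $\pi^*T_B$, and so $\pi^*\cG'=\cG|_{X'}$. It follows that $\mu(\cG)=\mu(\cG')<\mu(T_B)=\mu(\cN)$, a contradiction.
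\end{proof}

\subsection{Orthogonal Grassmannians and spinor bundles}\label{subsec:OG}
From now on $n\geq3$, $G=\Spin(V)$ and $\fg=\mathfrak{so}(V)$. In the usual coordinates, the fundamental weights are $\omega_k=\varepsilon_1+\dots+\varepsilon_k$ for $k<n$ and $\omega_n=\frac12(\varepsilon_1+\dots+\varepsilon_n)$. The short simple root is $\varepsilon_n$.

The variety $B=\OG(n-1,V)$ corresponds to $\omega_{n-1}$. It satisfies
$$\Pic B=\bZ L,\qquad -K_B=(n+1)L,\qquad \dim B=\tfrac12(n-1)(n+4),$$
and $H^0(B,L)=\wedge^{n-1}V^\vee$. The variety $W=\OG(n,V)$ corresponds to $\omega_n$. It has dimension $n(n+1)/2$ and is embedded in $\bP(S)$ as the variety of pure spinors. Its tautological bundle $\cU$ has rank $n$, and $\det\cU^\vee=\cO_W(2)$.

Let $F=\{(A,w)\in B\times W\mid A\subset\cU_w\}$, with projections $p:F\to B$ and $q:F\to W$. A fiber of $q$ is the $\bP^{n-1}$ of hyperplanes in $\cU_w$. The fiber $p^{-1}(A)$ is mapped isomorphically by $q$ onto a line $\bP(\cS_A)\subset\bP(S)$. This defines the spinor bundle $\cS$ and identifies $F$ with $\bP(\cS)$. At the base point of $B$, the plane $\cS_A$ is spanned by the weight vectors of weights $\omega_n$ and $\omega_n-\varepsilon_n$. These weights add up to $\omega_{n-1}$, so $\cE:=\cS^\vee$ has determinant $L$.

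The plane $\cS_A$ determines $A$, because $A$ is the intersection of the spaces $\cU_w$ for $w\in\bP(\cS_A)$. The restriction map $\wedge^2S^\vee\to H^0(B,L)$ is nonzero and $G$-equivariant, hence surjective.

\begin{lemma}\label{lem:linear}
For $w\in W$, the union $M_w$ of the planes $\cS_A$ that contain the line $w$ is a linear subspace of $S$ of dimension $n+1$. The spaces $M_w$ form a subbundle of $S\otimes\cO_W$.
\end{lemma}
\begin{proof}
By homogeneity, it suffices to prove the first assertion for the highest weight line $w$. Let $S_1\subset S$ be the sum of the weight spaces of weights $\omega_n-\varepsilon_k$, $1\leq k\leq n$. The subgroup $\SL_n$ of the stabilizer of $w$ acts transitively on $q^{-1}(w)$. It also preserves $S_1$ and acts transitively on $\bP(S_1)$. One of the planes in question has the form $w\oplus\ell$ with $\ell\in\bP(S_1)$. Hence these planes are exactly all the $w\oplus\ell$, and $M_w=w\oplus S_1$.
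\end{proof}

\begin{lemma}\label{lem:Bott}
With the notation above:
\begin{enumerate}[$(1)$]
\item the bundles $\cO_B$, $\cE$ and $T_B$ have no higher cohomology, and $H^0(B,T_B)=\fg$;
\item the bundles $\cE^\vee$ and $\End_0\cE\cong\Sym^2\cE^\vee\otimes L$ on $B$ are acyclic;
\item the bundle $\cU^\vee(-1)$ on $W$ is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
The statements on $T_B$ are in \cite{Bot57,Dem77}. (In type $B_n$, the only flag variety with more vector fields than $\fg$ is $W$.) The other bundles are irreducible and homogeneous, so Bott's theorem \cite{Bot57} applies. The weights $0$ and $\omega_n$ of $\cO_B$ and $\cE$ are dominant. The weights of $\cE^\vee=\cE\otimes L^{-1}$, $\End_0\cE$ and $\cU^\vee(-1)$ are
$$\omega_n-\omega_{n-1},\qquad 2\omega_n-\omega_{n-1},\qquad \omega_1-\omega_n.$$
Each has a coefficient equal to $-1$, so it becomes singular after adding $\omega_1+\dots+\omega_n$.
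\end{proof}

\section{\texorpdfstring{A Mori fiber space on a blowup of $X_c$}{A Mori fiber space on a blowup}}\label{sec:geom}
Put $N=(n+1)(n+2)/2=\dim B+3$. Let $\cP$ be the tautological bundle of rank two on $Y$, and let $H=\det\cP^\vee$.

\subsection{The ambient variety}
Let $Y_r\subset Y$ be the locus where $s$ has rank $r$. Then $Y_0$ is the single point $o=[\,0\oplus\bC^2]$.

\begin{lemma}\label{lem:Y}
The variety $Y$ is projective, and $Y\setminus\{o\}$ is smooth of pure dimension $N+1$. In it, $Y_1$ is a submanifold of codimension $n$ whose ideal is generated by the components of $\wedge^2s$. Taking graphs identifies the total space of $\Hom(\cS,\bC^2)=\cE\otimes\bC^2$ with $Y_2$.
\end{lemma}
\begin{proof}
The set $Y$ is closed because $B$ is projective. Put
$$\Sigma=\{(s_1,s_2)\in S\oplus S\mid s_1,s_2\in\cS_A\text{ for some }A\in B\}\subset\Hom(\bC^2,S).$$
The frame bundle of $\cP$ is the open set of pairs $(s,e)\in\Sigma\times\End(\bC^2)$ with $\ker s\cap\ker e=0$. So the assertions on smoothness, dimension and the ideal can be checked on $\Sigma\setminus\{0\}$.

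By symmetry, it is enough to consider the open set $s_1\neq0$. By Lemma \ref{lem:linear} it equals
$$\{(s_1,s_2)\mid [s_1]\in W,\ s_2\in M_{[s_1]}\},$$
a vector bundle of rank $n+1$ over the punctured affine cone of $W$. It is smooth of dimension $n(n+1)/2+1+(n+1)=N+1$. The rank one locus is the line subbundle $s_2\in\bC s_1$. This is the kernel of the bundle map $s_2\mapsto s_1\wedge s_2$, which has constant rank $n$. The assertions on $Y_1$ follow.

A point of $Y_2$ is the graph of a unique linear map $\cS_A\to\bC^2$, for a unique $A$. Hence taking graphs is a bijective morphism of smooth complex varieties, and so an isomorphism.
\end{proof}

On $Y_2$, the map $\wedge^2s$ identifies $H$ with the pullback of $L$, and $c(s)$ with the pullback of $c$. Outside $Y_2$ the section $c(s)$ vanishes. In particular, it does not depend on the skew form chosen in Definition \ref{def:X}.

\subsection{The hyperplane section}
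Fix $c$ with smooth zero divisor $D\subset B$, and let $X=X_c$ be the zero scheme of $\det e-c(s)$ in $Y$. Put $Z=X\cap Y_1$ and
$$X^\circ=X\cap Y_2=\{(A,e)\mid A\in B,\ e\in\Hom(\cS_A,\bC^2),\ \det e=c(A)\}.$$
Let $\pi:X^\circ\to B$ be the projection. The group $\SL_2$ acts on $X$ through its action on $\bC^2$, and it preserves the fibers of $\pi$.

\begin{proposition}\label{prop:Fano}
The scheme $X$ is a smooth projective variety of dimension $N$, with $\Pic X=\bZ H$ and $-K_X=(n+2)H$. The complement of $X^\circ$ is $Z\cong W\times\bP^1$. It has codimension $n$, and its ideal in $X$ is generated by the components of $\wedge^2s$.
\end{proposition}
\begin{proof}
{\bf Step 1.} \emph{$X$ is smooth.}

At $o$ we have $\det e\neq0=c(s)$, so $o\notin X$. On the frame bundle of $\cP$, the function $c(s)$ does not involve $e$, and the differential of $\det e$ vanishes only at $e=0$. Hence $X$ is smooth wherever $e\neq0$. Along $Y_1$ we have $e\neq0$, and the $e$-directions are tangent to $Y_1$. Thus $X$ meets $Y_1$ transversally, and Lemma \ref{lem:Y} gives the codimension and the ideal of $Z$.

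The remaining points of $X$ are the points $(A,0)\in X^\circ$ with $A\in D$. There the differential of the equation is $-dc$, which is nonzero because $D$ is smooth.

{\bf Step 2.} \emph{$Z\cong W\times\bP^1$ and $X$ is irreducible.}

A point $\Pi\in Y_1$ lies on $X$ exactly when $e$ has rank one. In that case $\Pi=\ker e\oplus\ker s$. So $\Pi=w\oplus u$ with $w\in W$ and $u\in\bP(\bC^2)$, and every such plane lies in $Z$. Note that $H|_Z=\cO_W(1)\boxtimes\cO_{\bP^1}(1)$.

The divisor $X^\circ\subset Y_2$ contains no fiber of $Y_2\to B$, so $\pi$ is flat. Its fibers over $B\setminus D$ are free orbits of $\SL_2$, and its fibers over $D$ are copies of the cone $\{\det e=0\}\subset\bC^4$. All of them are integral. Hence $X^\circ$ is irreducible, and it is dense in $X$.

{\bf Step 3.} \emph{$\Pic X=\bZ H$.}

Since $Z$ has codimension at least two, $\Pic X=\Pic X^\circ$. Choose a dense open set $B_0\subseteq B\setminus D$ with $\Pic B_0=0$, on which $\cS$ has a frame in which $c=1$. Then $\pi^{-1}(B_0)\cong B_0\times\SL_2$. This has trivial Picard group, because the complement of the principal prime divisor $\{e_{11}=0\}$ is $B_0\times\bC^*\times\bC^2$.

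Therefore $\Pic X^\circ$ is generated by the prime divisors lying over $B\setminus B_0$. As $\pi$ is flat with integral fibers, each of them is the pullback of a prime divisor of $B$. So $\Pic X$ is generated by the class extending $\pi^*L$, which is the ample class $H$.

{\bf Step 4.} \emph{The canonical class.}

The bundle $\cE\otimes\bC^2$ has determinant $2L$, so $K_{Y_2}=K_B-2L=-(n+3)L$. The divisor $X^\circ\subset Y_2$ has class $L$. By adjunction $K_{X^\circ}=-(n+2)L$, and hence $K_X=-(n+2)H$.
\end{proof}

\subsection{The blowup}
Let $\cA=\cO_B\oplus(\cE\otimes\bC^2)$ and $f:P=\bP(\cA)\to B$. Write $\xi=\cO_P(1)$, and let $(t,e)$ be the homogeneous coordinates on the fibers of $f$. Define
$$Q=\det e-c\,t^2\in H^0(P,2\xi+L),\qquad \tX=\{Q=0\}\subset P.$$
Let $g:\tX\to B$ be the projection and $\Delta=\{t=0\}\subset\tX$. Then $\tX\setminus\Delta=X^\circ$. The divisor $\Delta$ parametrizes maps $e:\cS_A\to\bC^2$ of rank one up to scalars, so $e\mapsto(\ker e,\im e)$ identifies it with $\bP(\cS)\times\bP^1=F\times\bP^1$.

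\begin{proposition}\label{prop:blowup}
The identity of $X^\circ$ extends to a morphism $\sigma:\tX\to X$, which is the blowup of $Z$:
\[\xymatrix{F\times\bP^1\ar@{^{(}->}[r]\ar[d]_{q\times\mathrm{id}} & \tX\ar[d]_\sigma\ar[r]^g & B\\ W\times\bP^1\ar@{^{(}->}[r] & X. &}\]
The morphism $g$ is a $K_{\tX}$-negative extremal contraction, and its fibers are quadric threefolds. The normal bundle of $Z$ is $N_{Z/X}\cong\cU^\vee(-1)\boxtimes\cO_{\bP^1}(1)$.
\end{proposition}
\begin{proof}
The Cartier divisor $\Delta$ and its complement are smooth, so $\tX$ is a smooth variety. Its Picard group is generated by $L$ and $\Delta$. For a point $(A,t,e)\in\tX$, put
$$\sigma(A,t,e)=\{(x,y)\in\cS_A\oplus\bC^2\mid e(x)=ty,\ \adj(e)(y)=c(A)\,t\,x\},$$
where $\adj(e)$ is the adjugate of $e$. If $t\neq0$, the second equation follows from the first, and this space is the graph of $e/t$. If $t=0$, it is $\ker e\oplus\im e$. So it is the kernel of a bundle map of constant rank, and $\sigma$ is a morphism to $X$ which fits into the diagram.

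On $\tX$ the map $s$ factors through the subbundle $g^*\cS$. By Proposition \ref{prop:Fano}, the ideal of $Z$ therefore pulls back to the ideal of the nonzero section $\wedge^2s$ of $\sigma^*H-g^*L$. Hence $\sigma$ lifts to a birational morphism $\tX\to\Bl_ZX$. The target is smooth and $\rho(\tX)\leq2=\rho(\Bl_ZX)$, so this lift is an isomorphism. In particular $\Delta\sim H-L$.

The morphism $g$ has relative Picard number one, and $-K_{\tX}$ restricts to $\cO(3)$ on its fibers. So $g$ is a $K_{\tX}$-negative extremal contraction. Finally, $q_*p^*L=\wedge^{n-1}\cU^\vee=\cU(2)$, which gives
\[N_{Z/X}^\vee=\sigma_*\cO_\Delta(L-H)=\cU(1)\boxtimes\cO_{\bP^1}(-1).\qedhere\]
\end{proof}

\section{\texorpdfstring{$T_X$}{TX}: The maximal destabilizing sheaf}\label{sec:stab}
Let $\cF\subset T_X$ be the foliation induced by $\pi$, or equivalently by $g$. The morphism $\pi$ is smooth outside the locus $\{e=0\}\cong D$, which has codimension four in $X$. Put $X'=X^\circ\setminus\{e=0\}$. Then $X\setminus X'$ has codimension at least three, and $\pi:X'\to B$ is smooth and surjective with irreducible fibers. On $X'$ we have the exact sequence
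$$0\to\cF\to T_X\to\pi^*T_B\to0.$$
It follows that
\begin{equation}\label{eq:F}
\rank\cF=3,\qquad\deg\cF=(n+2)-(n+1)=1.
\end{equation}

\begin{proposition}\label{prop:stable}
The sheaves $\cF$ and $T_X/\cF$ are stable.
\end{proposition}
\begin{proof}
{\bf Step 1.} \emph{$\Hom(\cF,\cO_X)=0$.}

The general fiber of $\pi$ is a free orbit of $\SL_2$. So the action gives an equivariant map $\fsl_2\otimes\cO_X\to\cF$ which is generically an isomorphism. Dually, $\cF^\vee\subseteq\fsl_2^\vee\otimes\cO_X$, and $H^0(X,\cF^\vee)$ is a submodule of the irreducible module $\fsl_2^\vee$. If it were nonzero, then $\cF^\vee$ would equal $\fsl_2^\vee\otimes\cO_X$. This contradicts \eqref{eq:F}.

{\bf Step 2.} \emph{$\cF$ is stable.}

Let $0\neq\cG\subsetneq\cF$ be saturated, and put $\cQ=(\cF/\cG)^{\vee\vee}$ and $r=\rank\cQ$. Suitable elements of $\fsl_2$ give a map $\cO_X^{\oplus r}\to\cQ$ which is generically an isomorphism. Its determinant shows that $\deg\cQ\geq0$.

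If $\deg\cQ=0$, this map of reflexive sheaves is an isomorphism in codimension one, and hence an isomorphism. Then $\cF$ has a nonzero map to $\cO_X$, contrary to Step 1. Thus $\deg\cQ\geq1$, and $\mu(\cG)\leq0<\mu(\cF)$.

{\bf Step 3.} \emph{$T_X/\cF$ is stable.}

The bundle $T_B$ is stable because $B$ is homogeneous of Picard number one. By Step 2 and \eqref{eq:F}, Lemma \ref{lem:descent} applies to $\pi:X'\to B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:Fano}, \ref{prop:blowup} and \ref{prop:stable}, only (1) and (2) remain. We have
$$\mu(\cF)=\frac13,\qquad\mu(T_X)=\frac{n+2}{N}=\frac{2}{n+1}.$$
If $n\geq6$, then $\mu(\cF)>\mu(T_X)>\mu(T_X/\cF)$. As $\cF$ and $T_X/\cF$ are stable, $0\subset\cF\subset T_X$ is the Harder--Narasimhan filtration. If $n=5$, then $T_X$ is an extension of two stable sheaves of slope $1/3$. It is therefore semistable and not stable.
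\end{proof}

\section{\texorpdfstring{$H^1(X,T_X)$}{H1(X,TX)}: The deformations}\label{sec:def}
Let $\Omega\subset H^0(B,L)$ be the set of nonzero sections with smooth zero divisor. It is open and dense by Bertini's theorem. As $c$ varies in $\Omega$, the manifolds $X_c$ and $\tX_c$ form smooth projective families, and the formula for $\sigma$ defines a morphism between these families.

\begin{proposition}\label{prop:KS}
Let $c\in\Omega$, $X=X_c$, and $\fg_{[c]}=\{a\in\fg\mid a\cdot c\in\bC c\}$. Then $h^0(X,T_X)=3+\dim\fg_{[c]}$, and the Kodaira--Spencer map of the family over $\Omega$ induces an isomorphism
$$H^0(B,L)/(\bC c+\fg\cdot c)\ \cong\ H^1(X,T_X).$$
\end{proposition}
\begin{proof}
{\bf Step 1.} \emph{We may replace $X$ by $\tX$.}

For the blowup $\sigma$ there is an exact sequence
$$0\to T_{\tX}\to\sigma^*T_X\to\sigma^*N_{Z/X}/\cO_\Delta(\Delta)\to0,$$
whose last term is a vector bundle on $\Delta$. The line bundle $\cO_\Delta(\Delta)$ is acyclic on the fibers of $\Delta\to Z$. The bundle $N_{Z/X}$ is acyclic by Proposition \ref{prop:blowup} and Lemma \ref{lem:Bott}(3). Hence the last term is acyclic, and
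$$H^k(\tX,T_{\tX})\cong H^k(\tX,\sigma^*T_X)\cong H^k(X,T_X)\quad\text{for all }k.$$
Since $\sigma$ is defined in families, this isomorphism identifies the two Kodaira--Spencer maps.

{\bf Step 2.} \emph{The cohomology of $T_P|_{\tX}$.}

The sheaves $\cO(-2)$ and $T_{\bP^4}(-2)$ on $\bP^4$ are acyclic. Hence $T_P(-\tX)$ is acyclic, and $H^k(\tX,T_P|_{\tX})=H^k(P,T_P)$. In the sequence
$$0\to T_{P/B}\to T_P\to f^*T_B\to0,$$
the outer terms have no higher direct images under $f$. Their direct images are
$$\End\cA/\cO_B\cong(\cE\otimes\bC^2)\oplus(\cE\otimes\bC^2)^\vee\oplus\big((\cO_B\oplus\End_0\cE)\otimes\fgl_2\big)$$
and $T_B$. By Lemma \ref{lem:Bott}, $H^1(P,T_P)=0$ and
$$H^0(P,T_P)=\fg\oplus\fgl_2\oplus H^0(B,\cE\otimes\bC^2).$$
The three summands come from the action of $G$, the action of $\GL_2$ on $\bC^2$, and the translations $(t,e)\mapsto(t,e+t\tau)$ with $\tau\in H^0(B,\cE\otimes\bC^2)$.

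{\bf Step 3.} \emph{The sections of $N_{\tX/P}$.}

As $H^1(P,\cO_P)=0$, we have $H^0(\tX,N_{\tX/P})=H^0(B,\Sym^2\cA^\vee\otimes L)/\bC Q$. Sorting quadratic forms by their degree in $t$ gives
\begin{align*}
\Sym^2\cA^\vee\otimes L={}&L\,t^2\ \oplus\ \big((\cE\otimes\bC^2)^\vee\otimes L\big)\,t\\
&\oplus\ \cO_B\det e\ \oplus\ (\Sym^2\cE^\vee\otimes L)^{\oplus3}.
\end{align*}
The last summand has no sections by Lemma \ref{lem:Bott}(2), and $\det e\equiv ct^2$ modulo $Q$. Therefore
$$H^0(\tX,N_{\tX/P})=H^0(B,L)\,t^2\ \oplus\ H^0\big(B,(\cE\otimes\bC^2)^\vee\otimes L\big)\,t.$$

{\bf Step 4.} \emph{Conclusion.}

By Step 2, the normal bundle sequence of $\tX\subset P$ gives
$$0\to H^0(T_{\tX})\to H^0(T_P)\xrightarrow{\ \delta\ }H^0(N_{\tX/P})\xrightarrow{\ \kappa\ }H^1(T_{\tX})\to0.$$
Here $\delta$ differentiates $Q$ along a vector field, and $\kappa$ is the Kodaira--Spencer map of the linear system $|\tX|$. Up to sign, the restriction of $\kappa$ to $H^0(B,L)\,t^2$ is the Kodaira--Spencer map of the family over $\Omega$. Again up to sign, the values of $\delta$ on $a\in\fg$, on $\gamma\in\fgl_2$ and on a translation $\tau$ are
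$$(a\cdot c)\,t^2,\qquad \tr(\gamma)\det e\equiv\tr(\gamma)\,c\,t^2,\qquad \tr(\adj(\tau)e)\,t.$$

The determinant is a nondegenerate $L$-valued quadratic form on $\cE\otimes\bC^2$. So the translations map isomorphically onto the second summand of $H^0(N_{\tX/P})$. The image of $\fg\oplus\fgl_2$ is the subspace $(\fg\cdot c+\bC c)\,t^2$ of the first summand, which gives the cokernel of $\delta$. The kernel of $\delta$ is an extension of $\fg_{[c]}$ by $\fsl_2$.
\end{proof}

\begin{lemma}\label{lem:generic}
If $n\geq5$ and $c\in\wedge^{n-1}V^\vee$ is general, then $\fg_{[c]}=0$.
\end{lemma}
\begin{proof}
Identify $V^\vee$ with $V$, and let $r(a)$ be the rank of $a\in\fg$ acting on $\wedge^{n-1}V$. The locus in $\bP(\fg)$ where $r$ is minimal is closed and $G$-stable, so it contains a long root vector $a_0$. There is a decomposition $V=V_1\oplus V_2$ with $\dim V_1=4$, such that $a_0$ acts with rank two on $V_1$ and by zero on $V_2$. Looking at the summand $V_1\otimes\wedge^{n-2}V_2$, we find for every $a\neq0$ that
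$$r(a)\geq2\binom{2n-3}{n-2}\geq2\binom{2n-3}{3}\geq n(2n+1)>\dim\bP(\fg).$$
Hence the union of the kernels of the nonzero elements of $\fg$ is not dense.

A general $c$ lies outside this union. It also satisfies $(c,c)\neq0$, where $(\,,\,)$ is the invariant symmetric form on $\wedge^{n-1}V$. If $a\cdot c=\lambda c$, then $\lambda(c,c)=(a\cdot c,c)=0$. So $a\cdot c=0$, and therefore $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
By Proposition \ref{prop:KS}, the Kodaira--Spencer map is surjective at every $c\in\Omega$. The completeness theorem of \cite{KS58} then says that every small deformation of $X_c$ occurs in the family.

For general $c$, Proposition \ref{prop:KS} and Lemma \ref{lem:generic} give $h^0(T_{X_c})=3$ and
$$h^1(T_{X_c})=\dim\wedge^{n-1}V-\dim\fg-1.$$
The group $\SL_2$ acts faithfully on $X_c$, since it has free orbits. Hence it equals $\Aut^0(X_c)$.
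\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Take $n=i-2$. Every Fano manifold has $H^2(X,T_X)=0$ by Kodaira--Akizuki--Nakano vanishing. So the moduli stack of Fano manifolds is smooth, and its connected components are irreducible. Let $\mathcal M$ be the component containing the $X_c$. By Proposition \ref{prop:KS}, the morphism $\Omega\to\mathcal M$ is smooth, so its image is open and dense.

Slope stability and slope semistability are Zariski open conditions in families \cite{Mar76}. By Theorem \ref{thm:main}, the locus in $\mathcal M$ where the tangent bundle is semistable (if $i\geq8$) or stable (if $i=7$) misses the image of $\Omega$. This locus is therefore empty. The statement on the general member follows from Theorem \ref{thm:def}.

By \cite{Pas09} and \cite[Theorem 0.4]{Kan21}, a horospherical manifold of Picard number one and index $i$ whose tangent bundle is not stable either has dimension $i(i-1)/2-1$, or has $i=6$ and dimension $23$. No member of $\mathcal M$ has these invariants.
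\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HE}]
By Theorem \ref{thm:def}, $\Aut^0(X_c)=\SL_2$. The Futaki invariant is a character of $\fsl_2$, so it is zero. Every K\"ahler class on $X_c$ is a multiple of $c_1(H)$. A Hermitian--Einstein metric would thus make $T_{X_c}$ stable by Theorem \ref{thm:known}, contrary to Theorem \ref{thm:main}.
\end{proof}

\end{document}
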